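# Levinson's theorem for three particles in the presence of the Efimov effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Levinson's theorem for three particles in $\mathbb R^3$ with resonant short-range pair interactions, a system with infinitely many bound states. The number of eigenvalues below $-\lambda$ is computed by the spectral flow of the connected scattering matrix over the energies above $\lambda$. The formula holds up to a bounded error in general, and exactly when zero energy is regular. In the regular case we also find the low-energy behaviour of the scattering matrix in norm: it has no limit, and follows a universal quasi-periodic orbit in $\log\lambda$.

## 1 Introduction

In this paper we prove Levinson's theorem for three particles whose pair interactions have zero-energy resonances. Such a system has infinitely many bound states, and we show that the winding of its scattering matrix counts them one at a time. To do so we determine the low-energy behaviour of the three-body scattering matrix in operator norm.

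For two particles, Levinson's theorem [17] equates the number of bound states with the total decrease of the scattering phase, up to a threshold correction. Kellendonk and Richard [15] recognised it as an index theorem. Alexander [1], building on [3], obtained it as an index pairing in every dimension with resonances allowed, and [2] recasts the result as a spectral flow. In these works there are finitely many bound states and $S(0)$ exists. Infinitely many bound states were treated by Inoue and Richard [14] for exactly solvable operators on the half-line.

For three particles, resonances have a much larger effect. If no pair binds and at least two pairs are resonant, then eigenvalues accumulate at zero. This was discovered by Efimov [9] and proved by Yafaev [26]. Sobolev [23] and Tamura [24] showed that the number $N(\lambda)$ of eigenvalues below $-\lambda$ satisfies
$$N(\lambda)\sim \mathcal U_0|\log\lambda|,\qquad \lambda\downarrow0. \tag{1.1}$$
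The wave operators are therefore not Fredholm. Moreover $S(\lambda)-1$ is not compact, because a pair can collide while the third particle is far away. Following Wright [25], who gave a formal Levinson theorem for finitely many bound states (see also [7, 19]), we divide out the pair scattering matrices and set
$$\tilde S(\lambda)=\big(S_1(\lambda)S_2(\lambda)S_3(\lambda)\big)^*S(\lambda). \tag{1.2}$$

Our first result needs no hypothesis on zero-energy states of the three-body Hamiltonian $H$. Writing $\operatorname{sf}$ for spectral flow through $-1$, it reads
$$\operatorname{sf}(\tilde S;[\lambda,\infty])=-N(\lambda)+O(1),\qquad\lambda\downarrow0. \tag{1.3}$$
Thus the constant in (1.1) is minus the mean winding number of $\tilde S$.

Suppose now that zero energy is regular (Definition 2.2). We prove that, in operator norm and for some $\delta'>0$,
$$S(\lambda)=\mathbb S_{11}+\mathbb S_{12}\big(u(\lambda)-\mathbb S_{22}\big)^{-1}\mathbb S_{21}+O(\lambda^{\delta'}),\qquad u(\lambda)=\lambda^{i\mathbf s/2}u_H\lambda^{i\mathbf s/2}. \tag{1.4}$$
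Here $\mathbf s$ is the diagonal matrix of the $m$ Efimov exponents, and $\mathbb S=(\mathbb S_{jk})$ is a unitary on $L^2(S^5)\oplus\mathbb C^m$. Both are *universal*, meaning that they depend only on the masses and on which pairs are resonant. The potentials enter only through the matrix $u_H\in U(m)$.

A law of the form (1.4) was predicted by Efimov; see [9] and the review [6]. We know of no earlier proof for short-range potentials. The rigorous literature concerns the negative spectrum, zero-range models [4, 10, 18], or two-cluster thresholds [22].

From (1.4) we obtain the exact form of Levinson's theorem. There are a universal unitary $\tilde S_\circ$ and a universal integer $n_\circ$ such that
$$\operatorname{sf}(\tilde S_\circ^*\tilde S;[\lambda,\infty])=n_\circ-N(\lambda) \tag{1.5}$$
for all small $\lambda$ for which $-\lambda$ is not relatively close to an eigenvalue. The unitary $\tilde S_\circ$ plays the part of the low-energy correction in [1].

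We treat distinguishable particles with no two-body bound states, and we exclude a closed null set of critical masses. Equal masses are allowed. The integer $n_\circ$ is given by a formula in the zero-range model, which we do not evaluate.

The proof uses the Birman–Schwinger form of the Faddeev equations [12], with a weight that extends the one in [23, 26] to the continuous spectrum. Its passage from the scattering matrix to the Birman–Schwinger operator is in the spirit of Pushnitski [21]. At low energy we use the logarithm of the momentum as a variable. The problem then resembles one on a manifold with a long neck, and we adapt the gluing method familiar from that setting [8].

The paper is organised as follows. Section 2 establishes the stationary theory at positive energy. Section 3 proves a Levinson formula at each finite energy, with a boundary term. Section 4 analyses the zero-range model. Section 5 compares the two problems and proves (1.3)–(1.5).

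## 2 Preliminaries on three-body scattering

After removing the centre of mass, the configuration space is $\mathbb R^6$, with points $X$. For each pair $a\in\{1,2,3\}$ we take orthonormal Jacobi coordinates $(x_a,y_a)$, with $x_a$ proportional to the separation of the pair. The dual momenta are $(k_a,p_a)$.

For $a\ne b$ we have $p_b=c\,p_a\pm\sigma k_a$. Here $c=c_{ab}=c_{ba}\in(-1,0)$ is fixed by the masses, and $\sigma=(1-c^2)^{1/2}$. With $p=p_a$ and $q=p_b$,
$$H_0=-\Delta=k_a^2+p^2=\sigma^{-2}|q-cp|^2+p^2=:H_0(p,q). \tag{2.1}$$
We put $V=\sum_aV_a(x_a)$, $H=H_0+V$, and $h_a=-\Delta+V_a$ on $L^2(\mathbb R^3)$. A pair is *resonant* if $h_a\psi=0$ has a non-zero solution tending to zero at infinity.

**Assumption 2.1.** The $V_a$ are real and $C^1$, with $|V_a|+|\nabla V_a|\le C\langle x\rangle^{-\rho}$ for some $\rho>3$. Each $h_a$ is non-negative, and the set $\mathcal R$ of resonant pairs has at least two elements.

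This assumption is in force throughout.

**Definition 2.2.** Zero energy is *regular* if $H\psi=0$ has no non-zero distributional solution with $\langle X\rangle^{-1}\psi\in L^2(\mathbb R^6)$.

The essential spectrum of $H$ is $[0,\infty)$, and $H$ has no positive eigenvalues or thresholds [11]. Hence, by [20], $\langle X\rangle^{-1}(H-z)^{-1}\langle X\rangle^{-1}$ stays bounded as $z$ approaches any $\lambda>0$ from the upper half-plane.

Let $\mathcal P=L^2(S^5)$. We diagonalise $H_0$ by $[\Gamma_0(\lambda)f](\omega)=2^{-1/2}\lambda\hat f(\lambda^{1/2}\omega)$. Put $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ and $S=W_+^*W_-$. The fibres of $S$ on $\mathcal P$ are the scattering matrices $S(\lambda)$. The matrices $S_a(\lambda)$ are defined in the same way from $H_0+V_a$.

Inner products are linear in the second variable. We write $\Sigma$ for the plane cut along $[0,\infty)$, with both edges of the cut included, and $\Sigma_+$ for its closed upper half with $0$ removed. Powers of $-\zeta$, for $\zeta\in\Sigma$, are principal.

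### 2.1 The two-body subsystems

Write $V_a=J_av_a^2$ with $v_a\ge0$ and $J_a=\pm1$. Fix $0<\epsilon\le\frac14$ with $\langle x\rangle^\epsilon v_a\in L^2$, and put
$$b_a(\zeta)=J_a+v_a(-\Delta-\zeta)^{-1}v_a .$$

The following facts are standard [16, 27]. The function $b_a$ is norm continuous on $\Sigma$, tends to $J_a$ at infinity, and is invertible for $\zeta\neq0$. The kernel of $b_a(0)$ is trivial for $a\notin\mathcal R$. For $a\in\mathcal R$ it is spanned by a real unit vector $\phi_a$ with $\langle\phi_a,v_a\rangle>0$. Finally, the operator $\gamma_0(E)f=2^{-1/2}E^{1/4}\hat f(E^{1/2}\,\cdot)$ into $L^2(S^2)$ satisfies
$$\|\gamma_0(E)v_a\|\le C\min(E^{1/4},E^{-1/4}). \tag{2.2}$$

Let $\Pi_a$ be the projection onto $\ker b_a(0)$. Define
$$d_a(\zeta)=1+\frac{\sqrt{4\pi}}{\langle\phi_a,v_a\rangle}(-\zeta)^{-1/4}\Pi_a,\qquad \tilde b_a=d_ab_ad_a,$$
with $d_a=1$ for $a\notin\mathcal R$. Expanding the Green's function gives
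$$b_a(\zeta)=b_a(0)-\frac{(-\zeta)^{1/2}}{4\pi}|v_a\rangle\langle v_a|+O(|\zeta|^{(1+\epsilon)/2}).$$
Therefore
$$\tilde b_a(\zeta)=b_a(0)-\Pi_a+O(|\zeta|^{\epsilon/2}). \tag{2.3}$$
It follows that $\tilde b_a$ and $\tilde b_a^{-1}$ are bounded and uniformly continuous on $\Sigma$.

### 2.2 The Birman–Schwinger operator

Let $\mathcal G$ be the direct sum of three copies of $L^2(\mathbb R^6)$, the $a$-th written in the variables $(x_a,p_a)$. Let $1_a$ project onto the $a$-th copy. Put $Gf=(v_af)_a$, $J=\bigoplus J_a$, $\Pi=\bigoplus\Pi_a$ and $M(z)=J+G(H_0-z)^{-1}G^*$. For $z\notin\operatorname{spec}H$,
$$M(z)^{-1}=J-JG(H-z)^{-1}G^*J. \tag{2.4}$$

We work with the weighted operator
$$T(z)=D(z)M(z)D(z)=T_d(z)+T_c(z),\qquad D(z)=\bigoplus_a d_a(z-p^2).$$
Its diagonal part $T_d(z)=\bigoplus\tilde b_a(z-p^2)$ is uniformly invertible. The entries of its off-diagonal part $T_c$ are $d_aQ_{ab}d_b$, where $Q_{ab}(z)=v_a(H_0-z)^{-1}v_b$.

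Let $K_{ab}(z)$ be the integral operator on $L^2(\mathbb R^3)$ with kernel $(2\pi^2\sigma^3)^{-1}(H_0(p,q)-z)^{-1}$. Since $k_a$ and $k_b$ are linear in $(p,q)$, the operator-valued kernel of $Q_{ab}$ in the variables $x,x'$ is
$$Q_{ab}(z)(x,x')=\frac{v_a(x)v_b(x')}{4\pi}\,e^{ip\cdot l}K_{ab}(z)e^{ip\cdot l'}, \tag{2.5}$$
with $l,l'$ linear in $(x,x')$. As $v_a\in L^2$, any norm bound for $gK_{ab}g'$, with $g,g'$ functions of the momentum, passes to $gQ_{ab}g'$. The same is true for differences in $z$.

Put $\kappa(p)=|p^2-z|^{-1/4}$, and let $\theta_\mu$ be the indicator function of $\{|p^2-z|<\mu\}$.

**Lemma 2.3.** *Let $K=K_{ab}$.*

(a) *For radial $g$ and $z\in\Sigma$,*
$$\|gK(z)\|^2+\|K(z)g\|^2\le C\int_0^\infty|g(r)|^2r\,dr.$$
*If $g$ is bounded with compact support, then $gK(z)$ is norm continuous on $\Sigma$.*

(b) *For each $z_0>0$ there is $\mu_0>0$ such that $\|\theta_\mu(1+\kappa)K(z)(1+\kappa)\|\le C\mu^{1/4}$ for $|z|\ge z_0$ and $\mu\le\mu_0$. The same bound holds with $\theta_\mu$ on the right.*

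*Proof.* By (2.1) and the formula for the Green's function in $\mathbb R^3$,
$$[K(z)f](p)=\sigma^{-1}\mathcal F\Big[|y|^{-1}e^{-\sigma(p^2-z)^{1/2}|y|}\,\mathcal F^{-1}f\Big](cp).$$
On a sphere $|p|=r$, the exponential is a fixed function of $y$ of modulus at most one. We use the homogeneous trace inequality
$$\int_{|p|=r}|\hat F|^2\le C_\gamma r^{2\gamma-1}\big\||y|^\gamma F\big\|^2,\qquad \tfrac12<\gamma<\tfrac32,$$
which follows from the trace theorem, Hardy's inequality and scaling. With $\gamma=1$ it gives $\int_{|p|=r}|K(z)f|^2\le Cr\|f\|^2$. Integrating in $r$ and using $K_{ab}(z)^*=K_{ba}(\bar z)$ proves the bound in (a).

For $z,z'$ in the same closed half-plane, the exponentials differ by at most $C|z-z'|^{1/8}|y|^{1/4}$. The choice $\gamma=\frac34$ then gives the continuity.

For (b), part (a) gives $\|\theta_\mu(1+\kappa)K\|\le C\mu^{1/4}$. Since $(1+\kappa)(1-\theta_{\mu_0})$ is bounded, only the part with $\theta_{\mu_0}$ on the right remains. If $\mu_0/z_0$ is small, then $p^2$ and $q^2$ are both relatively close to $|z|$ on that part. As $|c|<1$, (2.1) gives $|H_0-z|\ge c'|z|$ there. Since $\|\theta_\mu(1+\kappa)\|_{L^2}^2\le C|z|^{1/2}\mu^{1/2}$, this part has Hilbert–Schmidt norm $O(\mu^{1/4})$. ∎

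**Lemma 2.4.** *The operator $T(z)$ is norm continuous on $\Sigma\setminus\{0\}$ and holomorphic in the interior, with $T(\bar z)=T(z)^*$. The operator $T_c(z)$ is compact and tends to zero in norm as $|z|\to\infty$.*

*Proof.* By Lemma 2.3(b), $T_c$ is a uniform limit on $|z|\geq z_0$ of the operators obtained by cutting off the singularity of $d_a$ continuously. It therefore suffices to treat $Q_{ab}$.

The operator $1_{|p|\le R}\,Q_{ab}(z)$ is continuous by Lemma 2.3(a), and is Hilbert–Schmidt for non-real $z$. The remainder has norm $O(R^{-2})$ for bounded $z$. So $Q_{ab}$ is continuous and compact.

For the decay, take $\operatorname{Im}z\ge0$ and write
$$Q_{ab}(z)=i\int_0^\infty e^{itz}v_ae^{-itH_0}v_b\,dt.$$
The kernel $e^{-itH_0(p,q)}$ is a rescaled Fourier kernel multiplied by phases in $p$ and in $q$. As in (2.5), the integrand thus has norm at most $C\min(1,t^{-3/2})$.

Up to an arbitrarily small error, uniform in $z$, we may insert a cutoff in $C_c^\infty(0,\infty)$. This gives $v_ag_z(H_0)v_b$ with $|g_z(\mu)|\le C\langle\mu-z\rangle^{-2}$. The region $H_0\le|z|/2$ contributes $O(|z|^{-2})$. Elsewhere $k_a^2\ge c'|z|$ or $k_b^2\ge c'|z|$, and (2.2) gives
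$$\|v_a1_{k_a^2\ge c'|z|}\langle H_0-z\rangle^{-1}\|^2\le C|z|^{-1/2},$$
and similarly for $b$. ∎

**Lemma 2.5.** *Let $A_n\to A$ in norm, where each $A_n$ is invertible and $A$ is Fredholm of index zero. Suppose that $g(A_n^{-1}f)$ is bounded in $n$ for all $f$ in a dense subspace and all $g$ in a separating space of bounded functionals. Then $A$ is invertible.*

*Proof.* Choose a finite rank operator $F$, built from such $f$ and $g$, for which $A+F$ is invertible. For large $n$ put $B_n=(A_n+F)^{-1}$. Then
$$A_n^{-1}=B_n+B_nFB_n+B_nFA_n^{-1}FB_n$$
is bounded in norm, so $A$ is invertible. ∎

For $\lambda>0$ put $\Gamma=\Gamma_0(\lambda)G^*$, $\Gamma_R=\Gamma D(\lambda+i0)$ and $\Gamma_L=D(\lambda+i0)\Gamma^*$. In the variable $p/\sqrt\lambda$, the $a$-th component of $\Gamma$ is a fixed unitary composed with the direct integral of $\gamma_0(\lambda-p^2)v_a$ over $p^2<\lambda$. By (2.2), $\Gamma_R$ and $\Gamma_L$ are uniformly bounded and $*$-strongly continuous in $\lambda$.

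**Proposition 2.6.** *For every $\lambda>0$ the operator $T=T(\lambda+i0)$ is invertible, and*
$$S(\lambda)=1-2\pi i\,\Gamma_RT^{-1}\Gamma_L,\qquad S_a(\lambda)=1-2\pi i\,\Gamma_R1_aT_d^{-1}\Gamma_L. \tag{2.6}$$

*Proof.* Let $f\in\mathcal G$ be smooth in $p$, with compact $p$-support disjoint from $\{p^2=\lambda\}$. Then $\langle X\rangle G^*JD(z)^{-1}f$ is bounded in $L^2$ as $z\to\lambda$. By (2.4) and the limiting absorption principle, the matrix elements of $T(z)^{-1}$ between such vectors stay bounded. Lemmas 2.4 and 2.5 give the invertibility.

Now let $\hat f,\hat g\in C_c^\infty(\mathbb R^6)$ vanish near the planes $\{k_a=0\}$, and put $f_t=e^{-itH_0}f$. Since $\|Gf_t\|$ is integrable, Cook's method gives
$$\langle g,(S-1)f\rangle=-i\int\langle g_t,Vf_t\rangle\,dt-\iint_{t>t'}\langle Vg_t,e^{-i(t-t')H}Vf_{t'}\rangle\,dt'dt .$$
Insert $e^{-\eta(t-t')}$ and use Plancherel's theorem and (2.4). The right side becomes
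$$-2\pi i\lim_{\eta\downarrow0}\int\big\langle\Gamma^*\Gamma_0(\lambda)g,\;M(\lambda+i\eta)^{-1}\Gamma^*\Gamma_0(\lambda)f\big\rangle\,d\lambda .$$
These vectors are supported away from $p^2=\lambda$, so we may pass to the limit in $M^{-1}=DT^{-1}D$. The proof for $S_a$ is the same. ∎

### 2.3 Spectral flow

Let $GL_{\mathcal K}$ be the group of invertible operators of the form $1+\text{compact}$. For a norm continuous path in $GL_{\mathcal K}$, $\operatorname{sf}$ is the net number of eigenvalues crossing $(-\infty,0)$ anticlockwise. The definition for unitaries in [2, 5] applies with sectors in place of arcs, and has the following standard properties.

1. It is additive under concatenation and invariant under homotopies with fixed endpoints.
2. It depends only on the eigenvalues, counted with algebraic multiplicity. In particular, paths $1+AB$ and $1+BA$ have the same spectral flow.
3. It is locally bounded as a function of the path. It is locally constant if each endpoint is either held fixed or has no eigenvalue in $(-\infty,0)$.
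4. On loops it is the isomorphism $\pi_1(GL_{\mathcal K})\cong\mathbb Z$. It is thus additive under pointwise products of loops, and on trace class loops it is the winding number of the determinant.

## 3 The connected scattering matrix and spectral flow

We first extend $\tilde S$, up to isospectrality, into the upper half-plane. For $z\in\Sigma_+$ the operator $\Theta=D(z)D(\bar z)^{-1}$ is unitary and strongly continuous in $z$. Define
$$T^\flat=\Theta T(\bar z)\Theta,\qquad T_d^\flat=\Theta T_d(\bar z)\Theta,\qquad \Xi=T^\flat-T,\qquad Z_a=1_a(T_d^\flat)^{-1}.$$
Thus $\Xi=D(z)(M(\bar z)-M(z))D(z)$. It vanishes for $z<0$, and
$$\Xi(\lambda+i0)=-2\pi i\,\Gamma_L\Gamma_R. \tag{3.1}$$
For $z\in\Sigma_+$ not an eigenvalue of $H$, put
$$Y=(1-Z_3\Xi)(1-Z_2\Xi)(1-Z_1\Xi)(1+T^{-1}\Xi)=1+Z\Xi. \tag{3.2}$$
Here $Z$ is the polynomial in $T^{-1},Z_a,\Xi$ obtained by expanding the product and removing the last factor $\Xi$ from each term.

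**Lemma 3.1.** *The operator $Z(z)$ is compact and norm continuous, and tends to zero as $|z|\to\infty$. The function $Y$ is norm continuous with values in $GL_{\mathcal K}$. The operator $\tilde S(\lambda)$ is unitary, and*
$$\tilde S(\lambda)=1-2\pi i\,\Gamma_RZ(\lambda+i0)\Gamma_L. \tag{3.3}$$
*In particular $\tilde S$ is a norm continuous path in $GL_{\mathcal K}$, isospectral with $Y(\lambda+i0)$, and $\tilde S(\infty)=1$.*

*Proof.* The norm continuous compact-valued functions form an ideal in the algebra of $*$-strongly continuous functions. Modulo this ideal, $T^{-1}\equiv T_d^{-1}$ and $\Xi\equiv T_d^\flat-T_d$. Hence
$$Z\equiv T_d^{-1}-(T_d^\flat)^{-1}-(T_d^\flat)^{-1}(T_d^\flat-T_d)T_d^{-1}=0 .$$
Each discarded term contains $T_c(z)$ or $T_c(\bar z)$, so $Z\to0$ at infinity.

The factor $1+T^{-1}\Xi=T^{-1}T^\flat$ is invertible. Since $1_a\Xi1_a=1_a(T_d^\flat-T_d)$, the inverse of $1-Z_a\Xi$ is $1+1_aT_d^{-1}\Xi$.

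By (3.1), operators $1-2\pi i\Gamma_RA\Gamma_L$ multiply by the same rule for $A$ as operators $1+A\Xi$. So (2.6) gives
$$S^{-1}=1+2\pi i\Gamma_R(T^\flat)^{-1}\Gamma_L=S^*,\qquad S_a^{-1}=1+2\pi i\Gamma_RZ_a\Gamma_L=S_a^*.$$
The same rule then gives (3.3). ∎

**Proposition 3.2.** *Let $\lambda,\lambda'>0$ with $-\lambda'\notin\operatorname{spec}H$. Let $\mathfrak c$ be a path from $\lambda+i0$ to $-\lambda'$ through the open upper half-plane. Then*
$$\operatorname{sf}(\tilde S;[\lambda,\infty])=-N(\lambda')+\operatorname{sf}(Y;\mathfrak c).$$

*Proof.* Consider the contour which runs along $[\lambda,R]+i0$, then along a large semicircle, then from $-R$ to $-\lambda'$ passing above each eigenvalue, and finally backwards along $\mathfrak c$. It is contractible in the domain of $Y$, so the spectral flow along it vanishes. On the large semicircle $Y$ is close to $1$, and on the negative axis $Y=1$.

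Let $E$ be an eigenvalue, with eigenprojection $P_E$. By (2.4), $M(z)^{-1}$ has a simple pole at $E$ with residue $JGP_EG^*J$. Since $P_EV(H_0-E)^{-1}=-P_E$, the operator
$$A=JGP_EG^*J\,M'(E)=-JGP_E(H_0-E)^{-1}G^*$$
is an idempotent of the same rank as $P_E$. On a small semicircle about $E$ we have $\Xi\to0$, and
$$Y(z)=D(E)^{-1}\Big(1-A+\frac{\bar z-E}{z-E}A\Big)D(E)+o(1).$$
The semicircle is traversed clockwise, so it contributes $\operatorname{rank}P_E$. Adding the contributions proves the claim. ∎

## 4 The zero-range model

It remains to understand the term $\operatorname{sf}(Y;\mathfrak c)$ at low energy. We identify $\Pi\mathcal G$ with $L^2(\mathbb R^3)^{\mathcal R}$ using the vectors $\phi_a$. On this space let $K(z)$ be the matrix with entries $K_{ab}(z)$ and zero diagonal. Put
$$D^0(z)=(p^2-z)^{-1/4},\qquad M^0(z)=K(z)-(p^2-z)^{1/2},\qquad \Lambda(z)=D^0(z)K(z)D^0(z).$$
The operator $M^0$ is the Ter-Martirosyan–Skornyakov operator studied in [18]. Extend $\Lambda$ by zero to $\mathcal G$, and define
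$$T^0(z)=T_d^0+\Lambda(z),\qquad T_d^0=\bigoplus_a(b_a(0)-\Pi_a).$$
On $\Pi\mathcal G$ this is $D^0M^0D^0$, which is universal. On the complement it is a constant invertible operator, and that summand contributes nothing below.

We define $\Theta^0$, $\Xi^0$ and $Z_a^0$ from $D^0$ and $T^0$ as in Section 3, with $\Theta^0=1$ on the complement.

From now on $t=\log|p|$, and $f(p)$ is identified with $e^{3t/2}f(e^t\omega)$. Translation by $\tau$ in $t$ is denoted $U_\tau$. Scaling gives
$$T^0(e^{2\tau}z)=U_\tau T^0(z)U_\tau^*. \tag{4.1}$$

### 4.1 The Efimov exponents

The operator $\mathcal C=T^0(0)$ is translation invariant. The entries of $\Lambda(0)$ are the convolution kernels
$$\Lambda_{ab}(t;\omega,\omega')=\frac{1}{4\pi^2\sigma_{ab}\,(\cosh t-c_{ab}\,\omega\cdot\omega')}.$$
The symbol $L(s)=\int e^{-ist}\Lambda(t)\,dt-1$ acts on $L^2(S^2)^{\mathcal R}$. It is even, holomorphic for $|\operatorname{Im}s|<1$, and self-adjoint for real $s$. Moreover $L(s)+1$ is compact and tends to zero as $|\operatorname{Re}s|\to\infty$.

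**Assumption 4.1.** The masses are *non-critical*, that is, $L(0)$ is invertible.

We impose this from now on. The next lemma is a form of Efimov's separation of variables.

**Lemma 4.2.** *If $s>0$ and $0\ne f\in\ker L(s)$, then $\langle f,L'(s)f\rangle<0$.*

*Proof.* By rotation invariance we may work with vectors $f$ whose components are spherical harmonics of one degree $\ell$. For any such $f$ put
$$\xi_a(y)=|y|^{-1+is}f_a(y/|y|),\qquad \psi=4\pi(-\Delta)^{-1}\sum_a\delta(x_a)\xi_a(y_a).$$
Then $\psi$ is homogeneous of degree $-2+is$. Its restriction $\Phi_s\in L^2(S^5)$ solves
$$(-\Delta_{S^5}+4+s^2)\Phi_s=4\pi\sum_af_a\delta_a,$$
where $\delta_a$ is surface measure on the two-sphere $\{x_a=0\}\cap S^5$.

The Fourier transform in $y_a$ of the $a$-th term of $\psi$ is $|x_a|^{-1}e^{-|p||x_a|}\hat\xi_a$. Near that two-sphere we therefore have
$$\Phi_s=f_a/|x_a|+[q(s)f]_a+o(1),$$
where $q(s)f$ is the restriction of $M^0(0)\xi$ to $|y|=1$. The action of $(-\Delta)^{1/2}$ on homogeneous functions gives
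$$q(s)=2\,\frac{|\Gamma(\frac{\ell+2+is}2)|^2}{|\Gamma(\frac{\ell+1+is}2)|^2}\,L(s).$$

The difference $\Phi_s-\Phi_{s'}=(s'^2-s^2)(-\Delta_{S^5}+4+s^2)^{-1}\Phi_{s'}$ is continuous. Its restriction to the two-spheres is $q(s)f-q(s')f$. Pairing with $f$ and letting $s'\to s$ gives
$$\langle f,q'(s)f\rangle=-\frac{s}{2\pi}\|\Phi_s\|^2<0.$$
For $f\in\ker L(s)$ the left side is a positive multiple of $\langle f,L'(s)f\rangle$. ∎

Let $s_1,\dots,s_m$ be the positive numbers at which $L$ has a kernel, repeated according to its dimension, and put $\mathbf s=\operatorname{diag}(s_j)$. Choose bases $f_j$ of these kernels which are orthonormal for $-L'(s_j)$. Let $\mathcal E$ be the space of functions
$$e(t)=\sum_j(\alpha_je^{is_jt}+\beta_je^{-is_jt})f_j,\qquad\alpha,\beta\in\mathbb C^m .$$
They satisfy $\mathcal Ce=0$. We equip $\mathcal E$ with the form $\Omega(e,e')=\langle\alpha,\alpha'\rangle-\langle\beta,\beta'\rangle$.

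*Remark.* By Lemma 4.2, $m$ is the number of positive eigenvalues of $L(0)$. In degree zero the off-diagonal entries of $L(0)$ are $2\varphi/\sin2\varphi>1$, where $\sin\varphi=|c_{ab}|$. Hence $m\ge1$. For equal masses these entries are $1.209\ldots$, while in higher degrees they have modulus less than $\frac14$. Equal masses are therefore non-critical, with $m=1$. By analyticity in each degree, the critical masses form a closed null set.

### 4.2 Low-energy estimates

Let $\chi_j$ be the indicator function of $j\le t<j+1$. We write $P\prec\varphi$ if
$$\|\chi_jP\chi_{j'}\|\le Ce^{-|j-j'|/4}\varphi(j)\qquad\text{for all }j,j'\in\mathbb Z .$$
By Schur's test, such bounds give operator bounds between weighted spaces whenever the logarithm of the weight has slope less than $\frac14$.

**Lemma 4.3.** *Let $z\in\Sigma$ with $|z|\le1$, and put $\tau=\frac12\log|z|\in[-\infty,0]$. Uniformly in $z$, we have $T(z),T^0(z)\prec1$ and*
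$$T(z)-T^0(z)\prec\min(1,e^{\epsilon t}+e^{\epsilon\tau}), \tag{4.2}$$
$$T(z)-T(0),\quad T^0(z)-\mathcal C\ \prec\ \min(1,e^{-(t-\tau)/4}). \tag{4.3}$$
*Moreover $T_c(0)\prec\min(1,e^{-t/4})$ and $\Lambda(z)\prec\min(1,e^{(t-\tau)/4})$. The blocks of $T_c(0)$ and $\Lambda(z)$ are compact, and those of $\Lambda(z)$ are norm continuous for $z\ne0$.*

*Proof.* By symmetry we take $j\ge j'$. Let $C_0$ be a large constant. We first show that
$$\|\chi_j\kappa K_{ab}(z)\kappa\chi_{j'}\|\le Ce^{-(j-j')/2}\min(1,e^{(j-\tau)/2}). \tag{4.4}$$
If $j\ge\tau+C_0$, then $|H_0-z|\ge c'e^{2j}$. Since $\|\chi_j\kappa\|_{L^2}\le Ce^j$, the Hilbert–Schmidt norm is $O(e^{j'-j})$.

Otherwise scale to $|z|=1$, so that $j,j'\le C_0$. Lemma 2.3 shows that these blocks are uniformly bounded. For very negative $j'$, the function $\kappa\chi_{j'}$ is bounded, and splitting the left weight with $\theta_\mu$ gives
$$\|\kappa K_{ab}\chi_{j'}\|\le C(\mu^{1/4}+\mu^{-1/4}e^{j'}).$$
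Taking $\mu=e^{2j'}$ proves (4.4). The assertions about $\Lambda$ follow, with compactness and continuity obtained as in Lemma 2.4.

Next consider (4.2). For the diagonal entries it follows from (2.3). For the others suppose first that $j\le C_0$, and put $n=\max(j,\tau)$. On the blocks in question $1\le Ce^{n/2}\kappa$, and the exponentials in (2.5) differ from $1$ by at most $Ce^{\epsilon n}\langle x\rangle^\epsilon\langle x'\rangle^\epsilon$. Replace these exponentials by $1$ and drop the term $1$ in $d_a$ and $d_b$. This turns $T_c$ into $\Lambda$, and by (4.4) the error is $O(e^{\epsilon n}e^{-(j-j')/2})$.

Now suppose $j>C_0$. If $j'\le C_0$, the block of $T_c$ has Hilbert–Schmidt norm $O(e^{-j/2+j'})$. If $j'>C_0$, it has operator norm $O(e^{-2j})$, since $H_0\ge p^2$. This proves (4.2) and the assertions about $T_c(0)$. It also shows that all blocks of $T$ and $T^0$ are $O(e^{-(j-j')/2})$.

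The last bound implies (4.3) when $j'\le\tau+C_0$. For larger $j'$, the blocks extend holomorphically to the disc $|z|<e^{2j'}/2$, where the same estimates hold. Schwarz's lemma then gives the extra factor $|z|e^{-2j'}$, and (4.3) follows. ∎

### 4.3 Boundary values at an open end

Fix $0<\delta\le\epsilon/4$ such that $L(s)$ is invertible for $0<|\operatorname{Im}s|\le\delta$. Put
$$w_\pm(t)=\min(1,e^{\mp\delta t}),\qquad\mathcal D_\pm=w_\pm\mathcal G\oplus1_{\pm t>0}\,\mathcal E ,$$
with the natural norms. The component $e=(\alpha,\beta)$ of $f\in\mathcal D_\pm$ is called its *asymptote*.

**Lemma 4.4.** *Let $P=T^0(z)$ with $z\ne0$ and take the upper signs, or let $P=T(0)$ and take the lower signs. Then $P$ is Fredholm of index $-m$ on $w_\pm\mathcal G$, and maps $\mathcal D_\pm$ boundedly into $w_\pm\mathcal G$. For $f,f'\in\mathcal D_\pm$ with asymptotes $e,e'$,*
$$\langle f,Pf'\rangle-\langle P^*f,f'\rangle=\pm i\,\Omega(e,e'). \tag{4.5}$$
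*The restriction of $P$ to $\{f\in\mathcal D_\pm:\beta=0\}$ has index zero.*

*Proof.* Multiply $P$ by the inverse of its diagonal part. By Lemma 4.3, the result is a compact perturbation, on $w_\pm\mathcal G$, of the Wiener–Hopf operator
$$B=1-1_{\pm t>0}\Lambda(0)1_{\pm t>0}.$$
In each degree $\ell$ this is a matrix Wiener–Hopf operator, and it is close to $1$ for large $\ell$.

By [13], such an operator is Fredholm when its symbol is invertible, with index given by the winding number of the determinant. On $w_\pm\mathcal G$ and $w_\pm^{-1}\mathcal G$, the symbols of $B$ are the restrictions of $-L$ to the two lines $|\operatorname{Im}s|=\delta$. The two indices thus differ by the number of zeros between these lines, which is $2m$ by Lemma 4.2. They add up to zero by duality, and the smaller space has the smaller index. The index on $w_\pm\mathcal G$ is therefore $-m$.

The mapping property follows from Lemma 4.3 and the identity
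$$P1_{\pm t>0}e=(P-\mathcal C)1_{\pm t>0}e+[\mathcal C,1_{\pm t>0}]e.$$
Adjoining the $m$ asymptotes with $\beta=0$ raises the index to zero.

The left side of (4.5) is
$$\lim_{R\to\infty}\langle f,[1_{\pm t<R},P]f'\rangle=\pm\langle e,[1_{t<0},\mathcal C]e'\rangle.$$
The last pairing is translation invariant because $\mathcal Ce=\mathcal Ce'=0$, so distinct frequencies are orthogonal for it. For $e=e^{ist}h$ and $e'=e^{ist}h'$ it equals
$$-\int te^{-ist}\langle h,\Lambda(t)h'\rangle\,dt=-i\langle h,L'(s)h'\rangle.$$
Since $L'$ is odd, this gives (4.5). ∎

For $z\in\Sigma_+$ and $f\in\Pi\mathcal D_+$, the function $\Theta^0f$ has the same asymptote as $f$. Put $\xi=D^0(z)f$ and $\operatorname{Im}M^0(z)=(M^0(z)-M^0(\bar z))/2i$. Applying (4.5) to $\Theta^0f$ and $f$ gives
$$2\operatorname{Im}\langle\Theta^0f,T^0(z)f\rangle=2\langle\xi,\operatorname{Im}M^0(z)\,\xi\rangle+|\alpha|^2-|\beta|^2. \tag{4.6}$$

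**Proposition 4.5.** *For $z\in\Sigma_+$ and $g\in w_+\mathcal G$, the equation $T^0(z)f=g$ has a unique solution in $\mathcal D_+$ with prescribed $\beta$, depending continuously on $z$. When $g=0$ we have $\alpha=\varrho(z)\beta$, where*
$$\varrho(z)=(-z)^{-i\mathbf s/2}\,u_\circ\,(-z)^{-i\mathbf s/2}$$
*for a universal unitary matrix $u_\circ$. In particular $\|\varrho(z)\|<1$ unless $z<0$.*

*Proof.* Let $\operatorname{Im}z>0$. Direct integration gives
$$\langle\xi,\operatorname{Im}M^0(z)\xi\rangle=\frac{\operatorname{Im}z}{2\pi^2}\Big\|(H_0-z)^{-1}\sum_a\xi_a(p_a)\Big\|^2_{L^2(\mathbb R^6)} .$$
If $T^0(z)f=0$ and $\beta=0$, then (4.6) forces $\sum_a\xi_a(p_a)=0$. The inverse Fourier transforms of the terms are supported on the planes $\{x_a=0\}$, which meet only at the origin. Each $\xi_a\in L^2$ is therefore a polynomial, and so vanishes. By Lemma 4.4, $T^0(z)$ is invertible on $\{\beta=0\}$.

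This boundary condition is translation invariant. Let $f,g$ be finite sums of Gaussians in $t$. By (4.1), for real $\tau$,
$$\langle g,T^0(ie^{2\tau})^{-1}f\rangle=\langle U_{-\bar\tau}g,T^0(i)^{-1}U_{-\tau}f\rangle .$$
The left side is holomorphic for $|\operatorname{Im}\tau|<\pi/4$, and the right side is entire. These matrix elements therefore stay bounded as $z$ approaches a non-zero real point. By Lemma 2.5, $T^0(z)$ is invertible on $\{\beta=0\}$ for all $z\in\Sigma_+$.

This defines $\varrho(z)$, continuous on $\Sigma_+$ and holomorphic inside. By (4.1), $\varrho(e^{2\tau}z)=e^{-i\tau\mathbf s}\varrho(z)e^{-i\tau\mathbf s}$. So $(-z)^{i\mathbf s/2}\varrho(z)(-z)^{i\mathbf s/2}$ is holomorphic and dilation invariant, hence constant. Its value $u_\circ=\varrho(-1)$ is unitary by (4.5). ∎

**Proposition 4.6.** *If zero energy is regular, then $T(0)$ is injective on $\mathcal G$. Whenever $T(0)$ is injective on $w_-\mathcal G$, the equation $T(0)f=g\in w_-\mathcal G$ has a unique solution in $\mathcal D_-$ with prescribed $\beta$. When $g=0$ we have $\alpha=u_H\beta$ for a unitary matrix $u_H$.*

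*Proof.* Let $T(0)f=0$ with $f\in\mathcal G$. Put $h=D(0)f$ and $\psi_a=-H_0^{-1}v_ah_a$. Since $v_a\in L^2\cap L^\infty$,
$$\int p^2|\hat\psi_a(k,p)|^2\,dk\le C\min(|p|,1)\,\|h_a(\cdot,p)\|^2 .$$
The right side is integrable in $p$. Hardy's inequality in $y_a$ then gives $\langle X\rangle^{-1}\psi_a\in L^2$.

Put $\psi=\sum\psi_a$. Approximating $f$ by functions with compact $t$-support shows that $T(0)f=0$ reads $J_ah_a=v_a\psi$. Hence $H\psi=0$. Regularity gives $\psi=0$, and so $f=0$.

If $T(0)f=0$ with $f\in\mathcal D_-$, then $|\alpha|=|\beta|$ by (4.5). Thus $\beta=0$ forces $f\in w_-\mathcal G$. The remaining assertions follow from Lemma 4.4. ∎

### 4.4 The zero-range scattering matrix

Write $w=w_+$, and let $u\in U(m)$. Whenever $u-\varrho(\zeta)$ is invertible, $T^0(\zeta)$ has an inverse $R^u(\zeta)$ on $\{f\in\mathcal D_+:\alpha=u\beta\}$.

Let $Z^u$ be the polynomial $Z$ of (3.2), evaluated at $wR^uw$, $wZ_a^0w$ and $w^{-1}\Xi^0w^{-1}$. The last operator is bounded by (4.3), because $\Theta^0-1=O(|\zeta|/p^2)$. Put $Y^u=1+Z^uw^{-1}\Xi^0w^{-1}$.

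**Lemma 4.7.** *The operator $Z^u(\zeta)$ is compact and norm continuous in $(u,\zeta)$. We have $Y^u(\zeta)\in GL_{\mathcal K}$, and $Y^u(\zeta)=1$ for $\zeta<0$.*

*Proof.* By Lemma 4.3, the operator
$$wR^uw-w(T_d^0)^{-1}w=-(T_d^0)^{-1}w\Lambda R^uw$$
is compact and norm continuous. So are the off-diagonal entries of $w^{-1}\Xi^0w^{-1}$. The proof of Lemma 3.1 now applies, provided that $1+wR^u\Xi^0w^{-1}$ is injective.

If $h$ is in its kernel, then $f=w^{-1}h$ lies in $\mathcal D_+$, has $\alpha=u\beta$, and satisfies $T^0(\bar\zeta)\Theta^0f=0$. By (4.5), $\Theta^0f$ is orthogonal to $T^0(\zeta)R^u(\zeta)w\mathcal G=w\mathcal G$. Hence $h=0$. ∎

For $\xi\in L^2(\mathbb R^3)^{\mathcal R}$ put $[\Gamma^0\xi](\omega)=(2\pi)^{-1}\sum_a\xi_a(p_a(\omega))$, where $\omega\in S^5$. Set $\Gamma_R^0=\Gamma^0D^0(1+i0)$ and $\Gamma_L^0=D^0(1+i0)\Gamma^{0*}$. These are bounded, and $\operatorname{Im}M^0(1+i0)=\pi\Gamma^{0*}\Gamma^0$, so the analogue of (3.1) holds. Define
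$$S^u=1-2\pi i\,\Gamma_R^0R^u(1+i0)\Gamma_L^0,\qquad S_a^0=1-2\pi i\,\Gamma_R^01_a(T_d^0)^{-1}\Gamma_L^0 .$$
The $S_a^0$ are unitary. As in Lemma 3.1,
$$\tilde S^u:=(S_1^0S_2^0S_3^0)^*S^u=1-2\pi i\,\Gamma_R^0Z^u(1+i0)\Gamma_L^0\in GL_{\mathcal K}.$$

**Proposition 4.8.** *There is a universal unitary $\mathbb S$ on $\mathcal P\oplus\mathbb C^m$, with $\mathbb S_{22}=e^{-\pi\mathbf s/2}u_\circ e^{-\pi\mathbf s/2}$, such that*
$$S^u=\mathbb S_{11}+\mathbb S_{12}X_u,\qquad X_u=(u-\mathbb S_{22})^{-1}\mathbb S_{21}.$$
*Each $S^u$ is unitary, each $X_u$ is surjective, and*
$$(S^{u'})^*S^u=1+X_{u'}^*(1-u'^*u)X_u. \tag{4.7}$$

*Proof.* Given $(\varphi,\beta)\in\mathcal P\oplus\mathbb C^m$, solve $T^0(1+i0)f=\sqrt{2\pi}\,\Gamma_L^0\varphi$ with this $\beta$. Put $h=\sqrt{2\pi}\,\Gamma_R^0f$ and $\mathbb S(\varphi,\beta)=(\varphi-ih,\alpha)$. Equation (4.6) reads
$$2\operatorname{Im}\langle h,\varphi\rangle=\|h\|^2+|\alpha|^2-|\beta|^2,$$
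which says that $\mathbb S$ is isometric. By Proposition 4.5, $\mathbb S_{22}=\varrho(1+i0)$.

Imposing $\alpha=u\beta$ gives $\mathbb S(\varphi,X_u\varphi)=(S^u\varphi,uX_u\varphi)$. Taking inner products of two such identities proves (4.7), so $S^u$ is isometric. Both $S^u$ and $\mathbb S$ are compact perturbations of unitaries, and are therefore unitary. Finally, $\mathbb S_{21}\mathbb S_{21}^*=1-\mathbb S_{22}\mathbb S_{22}^*$ is invertible. ∎

Let $P$ be the projection onto the $m$-dimensional range of $\mathbb S_{21}^*$. We define the universal unitaries
$$S_\circ=S^{u_\circ}(1-2P),\qquad\tilde S_\circ=(S_1^0S_2^0S_3^0)^*S_\circ\in GL_{\mathcal K}.$$
By (4.7), the operator $\tilde S_\circ^*\tilde S^u=S_\circ^*S^u$ is the identity on $\ker P$, and
$$\dim\ker(S_\circ^*S^u+1)=\dim\ker(u-u_\circ). \tag{4.8}$$
The right side is also the dimension of the kernel of $T^0(-1)$ with boundary condition $u$. Thus (4.8) links scattering at energy $1$ to bound states at energy $-1$.

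## 5 Low-energy behaviour of the scattering matrix and Levinson's theorem

### 5.1 Comparison with the zero-range model

For small $\lambda>0$ put $\tau=\frac12\log\lambda$ and $u(\lambda)=\lambda^{i\mathbf s/2}u_H\lambda^{i\mathbf s/2}$. After translation by $-\tau$, the condition $\alpha=u_H\beta$ becomes $\alpha=u(\lambda)\beta$. We write $\delta'$ for a positive exponent which may decrease from line to line.

**Proposition 5.1.** *Suppose that $T(0)$ is injective on $w_-\mathcal G$. Let $\zeta$ range over a compact subset of $\Sigma_+$, subject to $\|(u(\lambda)-\varrho(\zeta))^{-1}\|\le C_1$. Then $T(\lambda\zeta)$ is invertible for small $\lambda$, and uniformly in such $\zeta$,*
$$\big\|wU_\tau^*T(\lambda\zeta)^{-1}U_\tau w-wR^{u(\lambda)}(\zeta)w\big\|=O(\lambda^{\delta'}).$$

*Proof.* Put $z=\lambda\zeta$, $w_1=w_-$ and $w_2=w(\cdot-\tau)$. Give $\mathcal G$ the equivalent norm $\|g\|_*=\|g/\max(w_1,w_2)\|$. By (4.2) and (4.3),
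$$T(z)=T(0)+T^0(z)-\mathcal C+E,\qquad E\prec e^{\epsilon\tau/2}. \tag{5.1}$$

Suppose that $g=g_1+g_2$ with $\|g_1/w_1\|+\|g_2/w_2\|\le1$. Propositions 4.5 and 4.6 let us solve
$$T(0)f_1=g_1,\qquad T^0(z)f_2=g_2,\qquad f_1\in\mathcal D_-,\quad f_2\in U_\tau\mathcal D_+ .$$
The asymptotes satisfy $\alpha=u_H\beta+O(1)$ and $\alpha=\varrho(z)\beta+O(1)$ respectively. Now
$$u_H-\varrho(z)=\lambda^{-i\mathbf s/2}\big(u(\lambda)-\varrho(\zeta)\big)\lambda^{-i\mathbf s/2}$$
has a bounded inverse. There is therefore exactly one choice for which $f_1$ and $f_2$ have a common asymptote $e$. This asymptote is bounded, and $\|\chi_j(f_i-e)\|\le Cw_i(j)$ for $i=1,2$.

Set
$$f=f_1+f_2-e=(f_1-1_{t<0}e)+(f_2-1_{t>\tau}e)+1_{\tau<t<0}\,e .$$
Then $\|f\|\le C|\tau|^{1/2}$. Since $\mathcal Ce=0$, (5.1) gives
$$T(z)f-g=(T(0)-\mathcal C)(f_2-e)+(T^0(z)-\mathcal C)(f_1-e)+Ef .$$

By (4.2), the $j$-th block of the first term has norm at most
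$$C\min(1,e^{\epsilon j})\,w_2(j)\le Ce^{\delta\tau}e^{-\delta|j|}w_1(j).$$
So this term has $*$-norm $O(e^{\delta\tau})$. The second term is treated in the same way, using (4.3). The third has $*$-norm at most $Ce^{(\epsilon-\delta)\tau/2}|\tau|^{1/2}=O(e^{\delta\tau})$.

Splitting a general $g$ at $t=\tau/2$, we obtain a right inverse of $T(z)$ up to an error $O(e^{\delta\tau})$ in the $*$-norm. Hence $T(z)$ is onto. It has index zero, so it is invertible, and
$$\|T(z)^{-1}g\|\le C|\tau|^{1/2}\|g\|_* .$$

Finally take $g_1=0$. Then $f_2=U_\tau R^{u(\lambda)}(\zeta)U_\tau^*g$, and
$$T(z)^{-1}g-f_2=(f_1-e)-T(z)^{-1}(T(z)f-g).$$
After multiplication by $w_2$, both terms have norm $O(|\tau|^{1/2}e^{\delta\tau})$. ∎

The other ingredients of $Y$ also converge. Direct estimates give
$$|\Theta-1|\le C|z|/p^2,\qquad|\Theta-\Theta^0|\le C|p^2-z|^{1/4}.$$
Together with Lemma 4.3, these show that $\Xi-\Xi^0\prec\min(e^{\epsilon t}+e^{\epsilon\tau},e^{-(t-\tau)/4})$. Using also (2.3), we find for $z=\lambda\zeta$ that
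$$w^{-1}\big(U_\tau^*\Xi U_\tau-\Xi^0(\zeta)\big)w^{-1}=O(\lambda^{\delta'}),\qquad w\big(U_\tau^*Z_aU_\tau-Z_a^0(\zeta)\big)w=O(\lambda^{\delta'}). \tag{5.2}$$
Replacing $e^{-ik\cdot x}$ by $1$ in the fibres $\gamma_0(E)v_ad_a(E+i0)$, with $0<E<\lambda$, gives
$$\Gamma_RU_\tau=\Gamma_R^0+O(\lambda^{\delta'}),\qquad U_\tau^*\Gamma_L=\Gamma_L^0+O(\lambda^{\delta'}). \tag{5.3}$$

**Theorem 5.2.** *Suppose that Assumptions 2.1 and 4.1 hold and that zero energy is regular. Then there is $\delta'>0$ such that, as $\lambda\downarrow0$,*
$$\|S(\lambda)-S^{u(\lambda)}\|+\|\tilde S(\lambda)-\tilde S^{u(\lambda)}\|=O(\lambda^{\delta'}).$$

*Proof.* Since $\|\varrho(1+i0)\|<1$, Proposition 5.1 applies at $\zeta=1+i0$ for all small $\lambda$. The operators $\Gamma_R$ and $\Gamma_L$ involve only $|p|^2\le\lambda$, where $w_2=1$. Inserting Proposition 5.1, (5.3) and (2.3) into (2.6) proves the result. ∎

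This is (1.4). Differentiating (4.7) along $u=u(\lambda)$ gives
$$-i(S^u)^*\,\lambda\frac{d}{d\lambda}S^u=-\tfrac12X_u^*(u^*\mathbf su+\mathbf s)X_u . \tag{5.4}$$
The right side is negative definite on $\operatorname{ran}P$. So the $m$ eigenvalues of $S_\circ^*S^{u(\lambda)}$ on $\operatorname{ran}P$ turn strictly clockwise as $\lambda$ increases, at a speed in $\log\lambda$ which is bounded below. In particular $S(\lambda)$ has no limit at zero energy.

### 5.2 Closing the path of scattering matrices

For $\mu\in[\frac12,2]$ let $\zeta_\mu(\theta)=\mu^{\theta/\pi}e^{i\theta}$, with $0\le\theta\le\pi$. Suppose that $-\mu\lambda\notin\operatorname{spec}H$. We construct a path $\gamma_{\lambda,\mu}$ from $\tilde S(\lambda)\oplus1$ to $1$ in $GL_{\mathcal K}(\mathcal P\oplus\mathcal G)$.

Conjugate all operators on $\mathcal G$ by $U_\tau$. Put $Z_w=wZw$ and $Y_w=1+Z_ww^{-1}\Xi w^{-1}$, which is isospectral with $Y$. The path begins with
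$$1-2\pi i\begin{pmatrix}\cos\vartheta\;\Gamma_R\\ \sin\vartheta\end{pmatrix}Z_w(\lambda+i0)\begin{pmatrix}\cos\vartheta\;\Gamma_L&\ \sin\vartheta\;\Gamma_L\Gamma_R\end{pmatrix},\qquad0\le\vartheta\le\frac\pi2. \tag{5.5}$$
The row times the column equals $\Gamma_L\Gamma_R$ for every $\vartheta$. So (5.5) is an isospectral path, which joins $\tilde S(\lambda)\oplus1$ to $1\oplus Y_w(\lambda+i0)$.

We continue with $1\oplus Y_w(\lambda\zeta_\mu(\theta))$, which ends at $1$. Proposition 3.2 now reads
$$\operatorname{sf}(\tilde S;[\lambda,\infty])=-N(\mu\lambda)+\operatorname{sf}(\gamma_{\lambda,\mu}). \tag{5.6}$$

When $u-\varrho(-\mu)$ is invertible, the same construction in the zero-range model gives a universal path $\gamma_\mu^u$ from $\tilde S^u\oplus1$ to $1$. By Lemma 4.7 it depends continuously on $(u,\mu)$.

**Lemma 5.3.** *Suppose that $T(0)$ is injective on $w_-\mathcal G$. If $\lambda$ is small and $\|(u(\lambda)-\varrho(-\mu))^{-1}\|\le C_1$, then $-\mu\lambda\notin\operatorname{spec}H$. Moreover $\gamma_{\lambda,\mu}-\gamma_\mu^{u(\lambda)}=O(\lambda^{\delta'})$ uniformly along the path.*

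*Proof.* We have $\|\varrho(\zeta_\mu(\theta))\|<1$ for $\theta<\pi$. By compactness, $u(\lambda)-\varrho(\zeta_\mu(\theta))$ therefore has a uniformly bounded inverse. The two paths are the same polynomial in operators which are compared in Proposition 5.1, (5.2) and (5.3). ∎

### 5.3 Levinson's theorem

**Theorem 5.4.** *Suppose that Assumptions 2.1 and 4.1 hold.*

(i) *As $\lambda\downarrow0$,*
$$\operatorname{sf}(\tilde S;[\lambda,\infty])=-N(\lambda)+O(1).$$

(ii) *There is a universal integer $n_\circ$ with the following property. If zero energy is regular and $0<\eta<1$, then*
$$\operatorname{sf}(\tilde S_\circ^*\tilde S;[\lambda,\infty])=n_\circ-N(\lambda) \tag{5.7}$$
*for all sufficiently small $\lambda$ with $\operatorname{dist}(-\lambda,\operatorname{spec}H)\ge\eta\lambda$. For these $\lambda$, the operator $\tilde S_\circ^*\tilde S(\lambda)$ does not have the eigenvalue $-1$.*

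*Proof of (ii).* We write $\tilde S_\circ$ also for $\tilde S_\circ\oplus1$. The set $U'=\{u\in U(m):u-u_\circ\text{ is invertible}\}$ is connected, by the Cayley transform.

For $u\in U'$ the path $\tilde S_\circ^*\gamma_1^u$ has a fixed final point. By (4.8), its initial point is a unitary without the eigenvalue $-1$. Hence
$$n_\circ=\operatorname{sf}(\tilde S_\circ^*\gamma_1^u)$$
is independent of $u\in U'$.

By (5.6), the loop formed by $\tilde S$ on $[\lambda,\infty]$ and the reverse of $\gamma_{\lambda,1}$ has spectral flow $-N(\lambda)$. Multiplying a loop by a constant does not change its spectral flow, so
$$\operatorname{sf}(\tilde S_\circ^*\tilde S;[\lambda,\infty])=-N(\lambda)+\operatorname{sf}(\tilde S_\circ^*\gamma_{\lambda,1}).$$
Lemma 5.3 now proves both assertions for all small $\lambda$ with $u(\lambda)$ in a given compact subset of $U'$.

It remains to show that the distance condition keeps $u(\lambda)$ in such a subset. If it does not, there are $\lambda_n\to0$ satisfying the condition with $u(\lambda_n)\to u_*\notin U'$. Put $u_*(\mu)=\mu^{i\mathbf s/2}u_*\mu^{i\mathbf s/2}$. By (4.8) and (5.4), we can choose $1-\eta<\mu_-<1<\mu_+<1+\eta$ with $u_*(\mu_\pm)\in U'$.

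For large $n$, (5.7) holds at both $\mu_\pm\lambda_n$, and $N$ takes the same value at these two points. So $\tilde S_\circ^*\tilde S$ has zero spectral flow between them. By Theorem 5.2, this flow eventually equals that of $S_\circ^*S^{u_*(\mu)}$ over $[\mu_-,\mu_+]$. The latter is negative, since there is a crossing at $\mu=1$ and all crossings are clockwise. This is a contradiction.

*Proof of (i).* We first remove the zero-energy states by a finite rank perturbation. The kernel $\mathcal N$ of $T(0)$ on $w_-\mathcal G$ has finite dimension $n_0$. Truncating a basis of $\mathcal N$ to a long compact $t$-interval gives $\tilde g:\mathbb C^{n_0}\to\mathcal G$ such that $\tilde g^*$ is bijective on $\mathcal N$.

Put $g=D(0)^{-1}\tilde g$. For small $z$, define $T^\sharp=D(M+gg^*)D$, so that $T^\sharp(0)=T(0)+\tilde g\tilde g^*$. Suppose that $T^\sharp(0)f=0$ with $f\in w_-\mathcal G$. Pairing with $\mathcal N$ gives $\tilde g^*f=0$, so $f\in\mathcal N$ and $f=0$.

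The perturbation leaves $\Xi$ unchanged, and preserves (4.2), (4.3) and Lemma 4.4. Replacing $T$ by $T^\sharp$ in (3.2), (3.3) and (5.5) thus gives a unitary $\tilde S^\sharp(\lambda)$ and paths $\gamma^\sharp_{\lambda,\mu}$. The estimate of Lemma 5.3 holds for them, with a matrix $u^\sharp(\lambda)$.

For each $u\in U(m)$, the holomorphic function $\det(u-\varrho(\zeta))$ is not identically zero, so its negative zeros are isolated. By compactness of $U(m)$ there is a constant $C_1$ with the following property. For every $u$, the bound $\|(u-\varrho(-\mu))^{-1}\|<C_1$ holds on a non-empty open set of $\mu$ in $[\frac12,1]$, and also on such a set in $[1,2]$.

Choose such a $\mu$ for $u=u^\sharp(\lambda)$, with $-\mu\lambda\notin\operatorname{spec}H$. Then $\gamma^\sharp=\gamma^\sharp_{\lambda,\mu}$ is close to a member of a fixed compact family of paths, so $\operatorname{sf}(\gamma^\sharp)=O(1)$.

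We now compare $\gamma=\gamma_{\lambda,\mu}$ with $\gamma^\sharp$. The path $(\gamma^\sharp)^{-1}\gamma$ consists of finite rank perturbations of the identity, and its determinant is constant along (5.5). On the rest of the path,
$$\det\big((Y^\sharp)^{-1}Y\big)=\det(T^\sharp T^{-1})\,\det\big(T^\flat(T^{\sharp\flat})^{-1}\big)=\frac{\mathfrak d(z)}{\overline{\mathfrak d(z)}},\qquad\mathfrak d(z)=\det(1+g^*M(z)^{-1}g).$$
The matrix $1+g^*M^{-1}g$ is invertible and has non-positive imaginary part. Hence $\arg\mathfrak d$ varies by at most $\pi n_0$.

Write $\tilde S(\lambda)=\tilde S^\sharp(\lambda)e^{iA}$, where $A=A^*$ has rank at most $n_0$ and norm at most $\pi$. Let $\gamma'$ be the path $\tilde S^\sharp(\lambda)e^{i\vartheta A}$, $0\le\vartheta\le1$. It is homotopic to a succession of at most $n_0$ rank-one rotations. A full rank-one rotation has spectral flow $\pm1$, with all crossings in one direction, so $|\operatorname{sf}(\gamma')|\le n_0$.

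Consider the loop formed by $\gamma'$, $\gamma$ and the reverse of $\gamma^\sharp$. It is the pointwise product of two loops. The first is contractible: it rests at $\tilde S^\sharp(\lambda)$ and then traverses $\gamma^\sharp$ forwards and backwards. The second consists of $e^{i\vartheta A}$, then $(\gamma^\sharp)^{-1}\gamma$, then the constant $1$. Its determinant winds at most $\frac32n_0$ times. Hence
$$|\operatorname{sf}(\gamma)-\operatorname{sf}(\gamma^\sharp)|\le\tfrac52n_0.$$

By (5.6), we have $\operatorname{sf}(\tilde S;[\lambda,\infty])+N(\mu\lambda)=O(1)$ for some $\mu\le1$ and for some $\mu\ge1$. Since $N$ is monotone, (i) follows. ∎

For three equal masses with all pairs resonant we have $m=1$, and $s_1=1.00624\ldots$ is Efimov's exponent [6, 18]. Put $r=e^{-\pi s_1}$ and write $u(\lambda)=u_\circ(\lambda/\lambda_*)^{is_1}$. If zero energy is regular, then Theorem 5.2 and (4.7) give
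$$S(\lambda)=S_\circ\Big(1-P+\frac{1-r(\lambda/\lambda_*)^{is_1}}{r-(\lambda/\lambda_*)^{is_1}}\,P\Big)+O(\lambda^{\delta'}),$$
where $P$ has rank one. The potentials determine only the scale $\lambda_*$. The displayed phase passes through $-1$ at the energies $\lambda_*e^{-2\pi n/s_1}$. By (5.7), each such passage at small energy $\lambda$ accounts for exactly one bound state at energy $-(1+o(1))\lambda$.

Finally, Theorem 5.4 gives an index pairing. Let $[D_+]$ be the $K$-homology class of the generator of dilations on the half-line. By [1, Theorem 3.9 and Lemma 5.3], its pairing with a class $[U]\in K_1(C_0(\mathbb R^+)\otimes\mathcal K(\mathcal P))$ is $-\operatorname{sf}(U)$. Fix a universal path of unitaries $\gamma_\circ$ in $GL_{\mathcal K}$, from $1$ to $\tilde S_\circ$, with $\operatorname{sf}(\tilde S_\circ^*\gamma_\circ)=-n_\circ$.

**Corollary 5.5.** *Suppose that zero energy is regular, and let $\lambda$ be as in Theorem 5.4(ii). Let $U^{(\lambda)}$ equal $\tilde S$ on $[\lambda,\infty)$. On $[0,\lambda]$ let it follow $\gamma_\circ$, and then the path $\tilde S_\circ\exp(\vartheta\log(\tilde S_\circ^*\tilde S(\lambda)))$, $0\le\vartheta\le1$, with the principal logarithm. Then*
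$$\langle[U^{(\lambda)}],[D_+]\rangle=N(\lambda).$$

*Proof.* After multiplication by $\tilde S_\circ^*$, the three parts of the loop have spectral flow $-n_\circ$, $0$ and $n_\circ-N(\lambda)$. ∎

## References

[1] A. Alexander, *Trace formula and Levinson's theorem as an index pairing in the presence of resonances*, arXiv:2402.15979.

[2] A. Alexander, A. Carey, G. Levitina, A. Rennie, *Analytic spectral flow formula for unitaries and Levinson's theorem*, arXiv:2604.22451.

[3] A. Alexander, A. Rennie, *Levinson's theorem as an index pairing*, arXiv:2304.04905.

[4] G. Basti, D. Ferretti, A. Teta, *A zero-range model for the Efimov effect in the Born–Oppenheimer approximation*, arXiv:2601.20762.

[5] B. Booss-Bavnbek, M. Lesch, J. Phillips, *Unbounded Fredholm operators and spectral flow*, Canad. J. Math. 57 (2005).

[6] E. Braaten, H.-W. Hammer, *Universality in few-body systems with large scattering length*, Phys. Rep. 428 (2006).

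[7] V. S. Buslaev, S. P. Merkuriev, *On the relation between the third virial coefficient and the scattering matrix*, Teor. Mat. Fiz. 5 (1970).

[8] S. Cappell, R. Lee, E. Miller, *Self-adjoint elliptic operators and manifold decompositions I*, Comm. Pure Appl. Math. 49 (1996).

[9] V. Efimov, *Energy levels arising from resonant two-body forces in a three-body system*, Phys. Lett. B 33 (1970); *Low-energy properties of three resonantly interacting particles*, Sov. J. Nucl. Phys. 29 (1979).

[10] D. Fermi, D. Ferretti, A. Teta, *Rigorous derivation of the Efimov effect in a simple model*, arXiv:2306.12157.

[11] R. Froese, I. Herbst, *Exponential bounds and absence of positive eigenvalues for N-body Schrödinger operators*, Comm. Math. Phys. 87 (1982).

[12] J. Ginibre, M. Moulin, *Hilbert space approach to the quantum mechanical three-body problem*, Ann. Inst. H. Poincaré A 21 (1974).

[13] I. C. Gohberg, M. G. Kreĭn, *Systems of integral equations on a half line with kernels depending on the difference of arguments*, Amer. Math. Soc. Transl. (2) 14 (1960).

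[14] H. Inoue, S. Richard, *Index theorems for Fredholm, semi-Fredholm, and almost periodic operators: all in one example*, J. Noncommut. Geom. 13 (2019); see also arXiv:1810.11961.

[15] J. Kellendonk, S. Richard, *The topological meaning of Levinson's theorem, half-bound states included*, arXiv:0712.2339.

[16] M. Klaus, B. Simon, *Coupling constant thresholds in nonrelativistic quantum mechanics I*, Ann. Physics 130 (1980).

[17] N. Levinson, *On the uniqueness of the potential in a Schrödinger equation for a given asymptotic phase*, Danske Vid. Selsk. Mat.-Fys. Medd. 25 (1949).

[18] R. A. Minlos, L. D. Faddeev, *Comment on the problem of three particles with point interactions*, Sov. Phys. JETP 14 (1962).

[19] R. G. Newton, *The three-particle S matrix*, J. Math. Phys. 15 (1974).

[20] P. Perry, I. M. Sigal, B. Simon, *Spectral analysis of N-body Schrödinger operators*, Ann. of Math. 114 (1981).

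[21] A. Pushnitski, *The spectral shift function and the invariance principle*, J. Funct. Anal. 183 (2001).

[22] E. Skibsted, X. P. Wang, *Spectral analysis of N-body Schrödinger operators at two-cluster thresholds*, arXiv:2304.11904.

[23] A. V. Sobolev, *The Efimov effect. Discrete spectrum asymptotics*, Comm. Math. Phys. 156 (1993).

[24] H. Tamura, *The Efimov effect of three-body Schrödinger operators: asymptotics for the number of negative eigenvalues*, Nagoya Math. J. 130 (1993).

[25] J. A. Wright, *Generalization of Levinson's theorem to three-particle systems*, Phys. Rev. 139 (1965), B137.

[26] D. R. Yafaev, *On the theory of the discrete spectrum of the three-particle Schrödinger operator*, Math. USSR-Sb. 23 (1974).

[27] D. R. Yafaev, *Mathematical Scattering Theory: Analytic Theory*, Amer. Math. Soc., 2010.
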